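\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Proof}{\par\smallskip\underline{Proof}\ }

\begin{document}
\title{THE HOMOGENEOUS SPACE PROBLEM FOR $F$-SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complete metrizable topological vector space which is
isomorphic to each of its infinite dimensional closed subspaces, and has a
proper one, is isomorphic to $\ell_2$ or to the space $\omega$ of all scalar
sequences.
\end{abstract}

\section{Introduction}

An {\em $F$-space} is a complete metrizable topological vector space over
$\K=\mathbb R$ or $\mathbb C$, not necessarily locally convex. Subspaces are
closed. Spaces and subspaces have infinite dimension unless the contrary is
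stated. An $F$-space is {\em homogeneous} if it is isomorphic to all its
subspaces, and {\em atomic} if it has no subspace other than itself.

Banach asked whether $\ell_2$ is the only homogeneous Banach space. This was
proved by Gowers \cite{G} and Komorowski and Tomczak-Jaegermann \cite{KT},
using \cite{GM}. Among locally convex $F$-spaces the only other example is
$\omega=\K^{\N}$, as follows from \cite{BPR2} and \cite{BD}. Without local
convexity, Androulakis, Dilworth and Kalton \cite{ADK} obtained two of the
ingredients of the Banach space proof: Gowers' dichotomy for $F$-spaces, and the
description of the operators on a complex hereditarily indecomposable
quasi-Banach space. A general $F$-space, however, need not be locally bounded,
and it may contain no basic sequence \cite{K3}. We solve the problem for all
$F$-spaces.

\paragraph{Theorem 1}
{\em An $F$-space is homogeneous if and only if it is isomorphic to $\ell_2$,
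isomorphic to $\omega$, or atomic.}

\medskip
An atomic space is homogeneous for a vacuous reason, and we do not address the
question of its existence (see \cite{K3}). Such a space has no non-zero
continuous linear functional, so the third case disappears as soon as the dual
is non-trivial. Theorem~1 is deduced from the following stronger result.

\paragraph{Theorem 2}
{\em Every $F$-space contains an atomic space, a copy of $\omega$, a copy of a
$B$-convex Banach space, or a continuum of pairwise non-isomorphic subspaces.}

\medskip
This in turn reduces to a statement about spaces with a Schauder basis.

\paragraph{Theorem 3}
{\em Let $X$ be an $F$-space with a basis. Assume that $X$ is not isomorphic to
$B$ or to $B\times\omega$ for any $B$-convex Banach space $B$, of finite or
infinite dimension. Then $X$ has a continuum of pairwise non-isomorphic
subspaces, none of which has a basis.}

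\medskip
In particular, an $F$-space in which every subspace has a basis is locally
convex. For Banach spaces Theorem~3 is due to Szankowski \cite{S} and Cuellar
Carrera \cite{C}, and for nuclear Fr\'echet spaces the existence of a subspace
without a basis is in \cite{BD}.

Besides the Banach space case of Theorem~1, we use the following results on an
$F$-space $Z$.

\begin{itemize}
\item[(A)] If $Z$ is locally bounded, its topology is given by a $\rho$-norm for
some $0<\rho\leq1$, that is, by a quasi-norm with
$\norm{x+y}^\rho\leq\norm x^\rho+\norm y^\rho$ (Aoki--Rolewicz, see
\cite{KPR}).
\item[(B)] If the dual of $Z$ separates points, then $Z$ has a subspace with a
basis (\cite{K1}, Theorem 4.4).
\item[(C)] If $N\subset Z$ is finite dimensional and $Z/N$ is isomorphic to a
$B$-convex Banach space, then $Z$ is locally convex (\cite{K2}).
\item[(D)] If each neighbourhood of $0$ in $Z$ contains a line $\K v$, $v\neq0$,
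then $Z$ contains a copy of $\omega$ (\cite{BPR1}).
\end{itemize}

In Sections 2 to 5, $X$ has a basis $(e_i)$. A {\em block} is a finitely
supported vector, $v>N$ means that the support of $v$ lies beyond $N$, and a
{\em tail} is a subspace $[e_i]_{i>N}$. For a finite or infinite interval $I$,
$P_I$ is the natural projection onto $[e_i]_{i\in I}$. These projections are
equicontinuous.

\section{Lemmas on gauges}

Choose an $F$-norm on $X$, with $\norm{\lambda x}\leq\norm x$ for
$|\lambda|\leq1$. Replacing it by $\sup_I\norm{P_Ix}$, we may assume that
$\norm{P_Ix}\leq\norm x$ for all $I$.

\paragraph{Definition 1}
For $r>0$, let $p_r(x)=\inf\{t>0:\norm{x/t}\leq r\}$.

\paragraph{Properties}
We have $p_r(\lambda x)=|\lambda|p_r(x)$, $p_r\leq p_s$ for $s\leq r$, and
\begin{equation}\label{gauge}
p_r(P_Ix)\leq p_r(x),\qquad p_{r+s}(x+y)\leq\max(p_r(x),p_s(y)).
\end{equation}
A set is bounded if and only if every $p_r$ is bounded on it.

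\paragraph{Definition 2}
The space $X$ is {\em steep} if for each $r>0$ there is $s>0$ such that, for all
$N$ and $M$, some block $v>N$ satisfies $p_s(v)>Mp_r(v)$.

Any smaller value of $s$ then has the same property.

\paragraph{Lemma 1}
{\em If $X$ is not steep, then it is locally bounded, or isomorphic to
$Z\times\omega$, where $Z$ is locally bounded and has a finite or infinite
basis.}

\Proof
There is $r>0$ such that for each $s>0$ we can find $N_s$ and $C_s$ with
$p_s(v)\leq C_sp_r(v)$ for all blocks $v>N_s$. Let $J=\{i:p_r(e_i)=0\}$.

Let $s\leq r/2$. On the blocks beyond $N_s$, the gauges $p_r$ and $p_s$ have the
same zeros. These zeros form a linear space, since
$p_r(x+y)\leq\max(p_s(x),p_s(y))$. Hence every block $v>N_s$ supported in $J$
satisfies $\norm v\leq s$. It follows that $\sum_{i\in J}a_ie_i$ converges for
every $a\in\K^J$, and depends continuously on $a$. So $X$ is isomorphic to
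$Z\times\K^J$, where $Z=[e_i]_{i\notin J}$.

Let $x=\sum a_ie_i$ be a block of $Z$ with $\norm x\leq r$. Then
$|a_i|\leq1/p_r(e_i)$ for $i\notin J$. So $P_{[1,N_s]}x$ lies in a fixed compact
set, on which $p_s$ is bounded by some $C'_s$. By (\ref{gauge}),
$p_{2s}(x)\leq\max(C'_s,C_s)$. These blocks therefore form a bounded set, and
its closure contains the ball of radius $r$ of $Z$.

\medskip
The next lemma adapts the way nuclear subspaces of Fr\'echet spaces are obtained
in \cite{BPR2}.

\paragraph{Lemma 2}
{\em Let $X$ be steep. There are numbers $r_k>0$, with $r_{k+1}\leq r_k/4$, such
that the gauges $\pi_k=p_{r_k}$ have the following property. For all $N$, $n$
and $R\geq1$, there is a block $w>N$ with}
\[ \pi_{k+1}(w)\geq R\,\pi_k(w)>0\qquad(1\leq k\leq n). \]

\Proof
Let $r_0=1$, and let $r_{k+1}\leq r_k/4$ be associated to $r_k/4$ by
Definition~2. Choose successive blocks $v_0,\dots,v_n$ beyond $N$ such that
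$p_{r_k/4}(v_k)\leq1$ and $\pi_{k+1}(v_k)=M_k$, where $M_0=1$ and
\[ M_k=R\max\big(1,\,p_{r_k/2}(v_0+\dots+v_{k-1})\big)\qquad(k\geq1). \]
Let $w=v_0+\dots+v_n$. Then $\pi_{k+1}(w)\geq M_k$, and in particular
$\pi_1(w)>0$. As $r_k/2+\sum_{j\geq k}r_j/4\leq r_k$, (\ref{gauge}) gives
$\pi_k(w)\leq M_k/R$ for $1\leq k\leq n$.

\section{Operators on subspaces of a steep space}

In this section $X$ is steep. We construct sums of planes on which every
operator acts almost as a scalar, for infinitely many of the planes. The use of
planes carrying several incompatible norms goes back to the nuclear spaces
without a basis of Mityagin and Zobin \cite{MZ}.

\paragraph{Definition 3}
For each $n\geq1$ fix a triple $(j(n,1),j(n,2),j(n,3))$ of integers in $[1,n]$,
so that every triple of positive integers occurs for infinitely many even $n$.

We choose successive blocks $w_{n,i}$, $n\geq1$, $i=1,2,3$, in lexicographic
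order. Let $D_{n,i}$ be the maximum of $1$ and of the numbers $\pi_n(w)$ and
$\pi_n(w)/\pi_1(w)$, where $w$ runs over the blocks chosen before $w_{n,i}$. By
Lemma~2 and a normalization, we can choose $w_{n,i}$ so that
\begin{equation}\label{w}
\pi_{k+1}(w_{n,i})\geq4^nD_{n,i}\,\pi_k(w_{n,i})>0\quad(1\leq k\leq n),
\qquad\pi_{j(n,i)}(w_{n,i})=1 .
\end{equation}
Let $H=\{\xi\in\K^3:\xi_1+\xi_2+\xi_3=0\}$, with the supremum norm. We identify
it with the plane $E_n=\{\sum_i\xi_iw_{n,i}:\xi\in H\}$. For each set
$A\subset\N$ containing the even integers, let $Y_A$ be the closed span of the
$E_n$, $n\in A$.

\paragraph{Properties}
Each $y\in Y_A$ is the sum of the series $\sum_{n\in A}P_ny$, where
$P_n:Y_A\to E_n$ is the restriction of some $P_I$. For an operator
$T:Y_A\to Y_B$, $n\in A$ and $l\in B$, let $T_{ln}:E_n\to E_l$ be the
restriction of $P_lT$. If $S:Y_B\to Y_A$ is another operator, then
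\begin{equation}\label{prod}
(ST)_{nn}=\sum_{l\in B}S_{nl}T_{ln}.
\end{equation}

Define norms on $E_n$ by
$q_k(\sum_i\xi_iw_{n,i})=\max_i|\xi_i|\,\pi_k(w_{n,i})$. By (\ref{gauge}),
$q_k\leq\pi_k\leq q_{k+1}$ on $E_n$. By (\ref{w}),
\begin{equation}\label{jump}
q_{k+1}\geq4^nD_{n,1}\,q_k\quad\mbox{on }E_n\qquad(1\leq k\leq n).
\end{equation}
We say that a strictly increasing map $\phi:\N\to\N$ {\em controls} $T$ if
\[ q_k(T_{ln}u)\leq q_{\phi(k)}(u)\qquad\mbox{for all }k,l,n\mbox{ and }u\in E_n. \]
Given an equicontinuous family of operators and $k$, there is $k'$ such that
$\pi_k(Ty)\leq\pi_{k'}(y)$ for all $y$ and all $T$ in the family. So the whole
family is controlled by a single map $\phi$.

\paragraph{Lemma 3}
{\em Let $\phi$ control $T:Y_A\to Y_B$ and $S:Y_B\to Y_A$. If $n\in A$ and
$n\geq\phi(\phi(1)+1)$, then}
\[ \sum_{l\in B,\ l\neq n}|\tr(S_{nl}T_{ln})|\leq2n\,4^{-n}. \]

\Proof
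Let $k=\phi(1)$ and $l>n$. For $u\in E_n$, (\ref{jump}) applied in $E_l$ gives
\[ q_1(S_{nl}T_{ln}u)\leq q_k(T_{ln}u)
\leq\frac{q_{k+1}(T_{ln}u)}{4^lD_{l,1}}
\leq\frac{q_{\phi(k+1)}(u)}{4^lD_{l,1}}\leq4^{-l}q_1(u). \]
The last inequality holds because $\phi(k+1)\leq l$ and $q_l\leq D_{l,1}q_1$ on
$E_n$. So $|\tr(S_{nl}T_{ln})|\leq2\cdot4^{-l}$. For $l<n$, the same computation
applies to the operator $T_{ln}S_{nl}$ on $E_l$, which has the same trace as
$S_{nl}T_{ln}$, and gives the bound $2\cdot4^{-n}$. It remains to sum over $l$.

\paragraph{Lemma 4}
{\em There is an absolute constant $C$ with the following property. For each
$\phi$, there are infinitely many even $n$ such that every $T:Y_A\to Y_A$
controlled by $\phi$ satisfies, in the operator norm of $H$,}
\[ \norm{T_{nn}-\tfrac12\tr(T_{nn})\,I}\leq C4^{-n}. \]

\Proof
Let $j_1=1$, $j_2=\phi(j_1+1)$ and $j_3=\phi(j_2+1)$. Take any even
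$n\geq\phi(j_3+1)$ whose triple is $(j_1,j_2,j_3)$. Let $h_1=(0,1,-1)$,
$h_2=(-1,0,1)$ and $h_3=(1,-1,0)$, regarded as vectors of $E_n$.

Fix $i$, and let $k=\phi(j_i+1)$. If $i'<i$, then $\pi_k(w_{n,i'})\leq D_{n,i}$,
since $k\leq n$. If $i'>i$, then $\pi_k(w_{n,i'})\leq1$, since $k\leq j_{i'}$.
The $i$-th coordinate of $h_i$ is zero, so $q_k(h_i)\leq D_{n,i}$. By (\ref{w}),
\[ 4^nD_{n,i}\,|(T_{nn}h_i)_i|\leq q_{j_i+1}(T_{nn}h_i)\leq q_k(h_i)\leq D_{n,i}. \]
Thus $|(T_{nn}h_i)_i|\leq4^{-n}$ for $i=1,2,3$.

Now the seminorm $L\mapsto\max_i|(Lh_i)_i|$ on ${\cal L}(H)$ vanishes exactly on
the scalar operators, because an operator on a plane which preserves three
distinct lines is scalar. As ${\cal L}(H)$ is finite dimensional, this seminorm
is equivalent to $\norm{L-\frac12\tr(L)I}$.

\paragraph{Proposition 1}
{\em No space $Y_A$ has a basis, and a continuum of these spaces are pairwise
non-isomorphic.}

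\Proof
Suppose that $Y_A$ has a basis. Its partial sum projections $S_m$, $m\geq0$, are
controlled by some $\phi$. Take a large $n$ given by Lemma~4, and let
$L_m=(S_m)_{nn}$ and $\lambda_m=\frac12\tr L_m$. Then $\lambda_0=0$ and
$\lambda_m\to1$. The operator $L_{m+1}-L_m$ has rank at most one, so it vanishes
at a unit vector of $H$. Hence $|\lambda_{m+1}-\lambda_m|\leq2C4^{-n}$.

For the first $m$ with $|\lambda_m|\geq1/2$, we therefore have
$|\lambda_m|=1/2+O(4^{-n})$, and
\[ |\tr L_m-\tr L_m^2|=2|\lambda_m|\,|1-\lambda_m|+O(4^{-n})\geq1/2-O(4^{-n}), \]
where the implied constants are absolute. But $S_m^2=S_m$, so by (\ref{prod})
and Lemma~3 the left side is at most $2n4^{-n}$. This is a contradiction.

Now let $T:Y_A\to Y_B$ be an isomorphism and $S=T^{-1}$. For $n\in A$,
(\ref{prod}) gives $2=\sum_{l\in B}\tr(S_{nl}T_{ln})$. By Lemma~3 this forces
$n\in B$ when $n$ is large. So $A\setminus B$ is finite, and so is
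$B\setminus A$. Each isomorphism class thus accounts for only countably many
sets $A$.

\section{Copies of $\ell_r^k$}

In this section and the next, $X$ is locally bounded and is not isomorphic to a
$B$-convex Banach space. The symbol $\norm{\cdot}$ now denotes a quasi-norm.

\paragraph{Definition 4}
Following \cite{K2}, for a quasi-normed space let
\[ a_N=\sup\Big\|\sum_{i=1}^Nx_i\Big\|,\qquad
b_N=\sup\min_{\theta_i=\pm1}\Big\|\sum_{i=1}^N\theta_ix_i\Big\|, \]
where $x_1,\dots,x_N$ run over the unit ball. Both sequences are non-decreasing
and submultiplicative. So the limits
\[ \alpha=\lim\frac{\log a_N}{\log N},\qquad\beta=\lim\frac{\log b_N}{\log N} \]
exist, and $b_N\geq N^\beta$ for all $N$. These limits are isomorphic
invariants, and $\alpha\geq\max(1,\beta)$. A Banach space is {\em $B$-convex} if
$\beta<1$. Adding a finite dimensional summand preserves $B$-convexity.

\paragraph{Lemma 5}
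{\em There are $0<r<1$, $0<\eta\leq r/1600$, and an equivalent $r$-norm on $X$
for which all $P_I$ are contractions, with the following property. For each $N$,
every tail contains blocks $x_1,\dots,x_N$, not necessarily successive, such
that $\norm{x_i}\leq1$ and
$\norm{\sum\theta_ix_i}^r\geq N^{1-\eta}/2$ for all signs $\theta_i$.}

\Proof
Start with a $\rho$-norm given by (A), and consider a tail $X'$. We first recall
an argument of Kalton \cite{K2}. Given $2N$ vectors and signs, we may assume
that at most $N$ signs are negative. Writing
$\sum x_i=\sum\theta_ix_i+2\sum_{\theta_i=-1}x_i$, we get
$a_{2N}^\rho\leq b_{2N}^\rho+2^\rho a_N^\rho$, and therefore
\[ (2^{-m}a_{2^m})^\rho\leq1+\sum_{j=1}^m(2^{-j}b_{2^j})^\rho. \]
If $\beta(X')<1$, then $2^{-m}a_{2^m}$ is bounded, so the unit ball of $X'$ has
a bounded convex hull. Then $X'$, and hence $X$, is isomorphic to a $B$-convex
Banach space, which is excluded. So $\beta(X')\geq1$, and the same inequality
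gives $\alpha(X')=\beta(X')$. Also $\alpha(X')=\alpha(X)$, because
$a_N(X)\leq C(N+a_N(X'))$. Call this common value $\alpha$.

Choose $r<1/\alpha$ so close to $1/\alpha$ that $\eta=1-r\alpha\leq r/1600$, and
let $\alpha<\gamma<1/r$. Suppose that $\sum\norm{x_i}^r\leq1$. At most
$2^{(j+1)r}$ of the $x_i$ satisfy $2^{-j-1}<\norm{x_i}\leq2^{-j}$, so their sum
has quasi-norm $O(2^{-j(1-r\gamma)})$. Summing the $\rho$-th powers over
$j\geq0$, we see that $\norm{\sum x_i}$ is bounded by a constant. Hence
$\inf\{(\sum\norm{x_i}^r)^{1/r}:x=\sum x_i\}$, taken over finite sums, is an
equivalent $r$-norm. Taking its supremum over the vectors $P_Ix$ makes the $P_I$
contractions.

For this $r$-norm, every tail satisfies $b_N^r\geq N^{r\alpha}=N^{1-\eta}$, and
the blocks are dense in it.

\medskip
We keep this $r$-norm, and write $C$ for constants depending only on $r$. The
next lemma is a weak substitute for the Maurey--Pisier theorem. The random
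blocking in its proof is in the manner of Amir and Milman \cite{AM}. We use the
bounded differences inequality \cite{M}: if $F$ is a function of $N$ independent
variables, and changing one variable changes $F$ by at most $c$, then
$F\leq\E F-u$ has probability at most $\exp(-2u^2/(Nc^2))$ for $u>0$.

\paragraph{Lemma 6}
{\em There is $k_0$ such that for $k\geq k_0$ every tail contains blocks
$y_1,\dots,y_k$ with}
\[ k^{-5\eta}\sum_l|t_l|^r\leq\Big\|\sum_lt_ly_l\Big\|^r\leq\sum_l|t_l|^r
\qquad(t\in\K^k). \]

\Proof
Let $N=k^4$, and take $x_1,\dots,x_N$ in the tail as in Lemma~5. Let
$(L_i,\theta_i)$, $i\leq N$, be independent and uniformly distributed in
$\{1,\dots,k\}\times\{-1,1\}$. Put
\[ F(t)=\Big\|\sum_i\theta_i\,t_{L_i}x_i\Big\|^r,\qquad\Phi(t)=\E F(t). \]
The function $\Phi$ is subadditive, $r$-homogeneous and invariant under
permutations, and $\Phi(1,\dots,1)\geq N^{1-\eta}/2$.

Each number in $[-1,1]$ has the form $\sum_{j\geq1}\pm2^{-j}$. Applying this to
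real and imaginary parts, we get
$\E\norm{\sum\theta_is_iu_i}^r\leq C_0\,\E\norm{\sum\theta_iu_i}^r$ for all
vectors $u_i$ and all $|s_i|\leq1$, with $C_0=2/(2^r-1)$. Conditioning on
$(L_i)$, we deduce that $\Phi(t')\leq C_0\Phi(t)$ whenever $|t'_l|\leq|t_l|$ for
all $l$.

Assume that $|t_1|\geq\dots\geq|t_k|$, and let $m\leq k$. Split $\{1,\dots,k\}$
into at most $2k/m$ sets $B$ of cardinality at most $m$. Each vector $t_m1_B$ is
dominated by a permutation of $t$, so
\[ |t_m|^rN^{1-\eta}/2\leq(2k/m)\,C_0\Phi(t). \]
Summing over $m$, we find that on $\Sigma=\{t:\sum|t_l|^r=1\}$,
\[ \Phi(t)\geq\tau:=\frac{k^{3-4\eta}}{4C_0(1+\log k)}. \]

For $t\in\Sigma$, changing one pair $(L_i,\theta_i)$ changes $F(t)$ by at most
$2$. So $F(t)\leq\tau/2$ has probability at most $\exp(-\tau^2/(8N))$, which is
less than $\exp(-k^{3/2})$ for large $k$. For the supremum norm, $\Sigma$ has an
$N^{-1/r}$-net of cardinality at most $(3N^{1/r})^{2k}=\exp(O(k\log k))$, and
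$|F(t)-F(t')|\leq N\norm{t-t'}_\infty^r$. Hence, with probability tending to
$1$, we have $F\geq\tau/2-1\geq\tau/4$ on the whole of $\Sigma$. By Chebyshev's
inequality, with probability at least $1-k^{-2}$, all the sets $\{i:L_i=l\}$
have at most $2k^3$ elements.

Fix an outcome with both properties, and let
$y_l=(2k^3)^{-1/r}\sum_{L_i=l}\theta_ix_i$. Then $\norm{y_l}\leq1$, which gives
the upper estimate. The lower estimate holds with the constant $\tau/(8k^3)$,
which exceeds $k^{-5\eta}$ for large $k$. None of the thresholds on $k$ depends
on the tail.

\section{Traces on subspaces of a locally bounded space}

We now carry out Szankowski's construction \cite{S}, with a parameter as in
\cite{JS} and \cite{C}. We give the details, since we have to check that it does
not need convexity and that it absorbs the loss $k^{-5\eta}$ in Lemma~6.

\paragraph{Definition 5}
Let $J_n=\{0,1\}^n\times\{1,\dots,8\}$. The {\em colour} of $(w,a)\in J_n$ is
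$c=a$ if $n$ is even, and $c=a+8$ if $n$ is odd. We define two partitions of
$J_n$, in each class of which $a$ is constant.

Two points $(w,a)$ and $(w',a)$ of colour $c$ are in the same {\em row} if
$w_i=w'_i$ for all $i\equiv c\pmod{16}$. They are in the same {\em column} if
$w$ and $w'$ differ only at positions $i\leq n-1$ with $i\equiv c\pmod{16}$.

A column has at least $2^{n/16-1}$ points, and it meets each row at most once.

\paragraph{Lemma 7}
{\em There are $n_0$, vectors $g_j\in X$ for $j\in\bigcup_{n\geq n_0}J_n$, and
biorthogonal functionals $g_j^*$ on their closed span, such that for all signs
$\theta_j$:

(a) $\norm{\sum_{j\in B}\theta_jg_j}\leq|B|^{1/2}$ if $B$ is contained in a row;

(b) $\norm{\sum_{j\in A}\theta_jg_j^*}\leq C2^{n/64}$ if $A$ is a column of
$J_n$.}

\Proof
Identify $\{0,1\}^n$ with the field with $2^n$ elements. Let $\Omega$ be the set
of polynomials of degree at most $3$ over it, with the uniform probability. Let
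$\chi$ be a function on the field taking each of the values $\pm1$ on half of
the points, and put $\chi_w(P)=\chi(P(w))$. Any four of the signs $\chi_w$ are
independent. So $f=\sum t_w\chi_w$ satisfies $\E|f|^2=\norm t_2^2$ and
$\E|f|^4\leq3\norm t_2^4$, and by H\"older's inequality,
\[ \tfrac13\norm t_2^r\leq\E|f|^r\leq\norm t_2^r. \]

Let $k=2^{5n+3}$, and choose $n_0$ so that $k\geq k_0$ for $n\geq n_0$. There
are at most $k$ pairs $(R,P)$ with $R$ a row of $J_n$ and $P\in\Omega$. Lemma~6
provides blocks $y_{R,P}$ indexed by these pairs, which we take supported beyond
all the blocks used for smaller values of $n$. For $(w,a)$ in the row $R$, let
\[ g_{w,a}=|\Omega|^{-1/r}\sum_{P\in\Omega}\chi_w(P)\,y_{R,P}. \]
Then
\[ \tfrac13k^{-5\eta}\sum_R\Big(\sum_{j\in R}|t_j|^2\Big)^{r/2}
\leq\Big\|\sum_{j\in J_n}t_jg_j\Big\|^r
\leq\sum_R\Big(\sum_{j\in R}|t_j|^2\Big)^{r/2}. \]
This gives (a). For a column $A$, it also gives
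\[ \sum_{j\in A}|t_j|\leq\Big(\sum_{j\in A}|t_j|^r\Big)^{1/r}
\leq(3k^{5\eta})^{1/r}\Big\|\sum_{j\in J_n}t_jg_j\Big\|. \]
Now (b) follows, because $25\eta/r\leq1/64$ and the natural projection onto
$[g_j]_{j\in J_n}$ is the restriction of some $P_I$.

\paragraph{Definition 6}
Choose six pairwise orthogonal vectors $h_{b,\e}$ and $h'_\e$ in $\{-1,1\}^8$,
where $b,\e\in\{0,1\}$; rows of a Hadamard matrix will do. For a word $s=wb$ of
length $|s|>n_0$, with last digit $b$, let
\[ z_{s,\e}=\sum_{a=1}^8h_{b,\e}(a)\,g_{w,a}+\sum_{a=1}^8h'_\e(a)\,g_{s,a}. \]
Let $G$ be the closed span of these vectors. By orthogonality, their
biorthogonal functionals on $G$ have two expressions:
\begin{equation}\label{two}
z_{s,\e}^*=\frac18\sum_ah_{b,\e}(a)\,g^*_{w,a}=\frac18\sum_ah'_\e(a)\,g^*_{s,a}.
\end{equation}
For $\sigma\in\{0,1\}^{\N}$, let $G_\sigma$ be the closed span of the vectors
$z_{s,\sigma(|s|)}$. For an operator $T:G_\sigma\to G$ and $n>n_0$, let
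\[ \Lambda_n(T)=2^{-n}\sum_{|s|=n}z^*_{s,\sigma(n)}(Tz_{s,\sigma(n)}). \]

\paragraph{Lemma 8}
{\em For each $\sigma$ and $n>n_0$, there is a finite set $F_n\subset G_\sigma$
of vectors of quasi-norm at most $C2^{-n/64}$ such that, for all
$T:G_\sigma\to G$,}
\[ |\Lambda_{n+1}(T)-\Lambda_n(T)|\leq\max_{f\in F_n}\norm{Tf}. \]

\Proof
Let $\e=\sigma(n)$ and $\e'=\sigma(n+1)$. Use the first expression in
(\ref{two}) for $\Lambda_{n+1}$ and the second for $\Lambda_n$. This gives
\[ \Lambda_{n+1}(T)-\Lambda_n(T)=\frac1{|J_n|}\sum_{j\in J_n}g_j^*(Td_j), \]
where
\[ d_{w,a}=\frac12\sum_{b=0}^1h_{b,\e'}(a)\,z_{wb,\e'}-h'_\e(a)\,z_{w,\e}
\in G_\sigma. \]
The coefficient of $g_{w,a}$ in $d_{w,a}$ is $\frac12+\frac12-1=0$. Let $w^-$ be
the word $w$ without its last digit. Then $d_{w,a}$ is a combination of the $31$
vectors with indices
\[ (w,a')\quad(a'\neq a),\qquad(w^-,a'),\ (w0,a'),\ (w1,a')\quad(1\leq a'\leq8). \]
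The coefficients have modulus at most $2$, and depend only on $a$ and on the
last digit of $w$.

Let $(w,a)$ run over a column $A$ of colour $c$. The coefficients then stay
constant. Each of the $31$ indices has a fixed colour different from $c$,
whereas only digits at positions $i\leq n-1$ with $i\equiv c\pmod{16}$ vary. So
each index runs over $|A|$ distinct points of a single row. By Lemma~7(a),
\[ \Big\|\sum_{j\in A}\theta_jd_j\Big\|\leq2\cdot31^{1/r}|A|^{1/2}. \]
Averaging over the signs and using Lemma~7(b), we get
\[ \Big|\sum_{j\in A}g_j^*(Td_j)\Big|
=\Big|\E_\theta\Big(\sum_{j\in A}\theta_jg_j^*\Big)
\Big(T\sum_{j\in A}\theta_jd_j\Big)\Big|
\leq C2^{n/64}\max_\theta\Big\|T\sum_{j\in A}\theta_jd_j\Big\|. \]
The columns partition $J_n$, so we may take for $F_n$ the set of all vectors
$C2^{n/64}|A|^{-1}\sum_{j\in A}\theta_jd_j$. Their quasi-norms are
$O(2^{n/64-n/32})$.

\paragraph{Proposition 2}
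{\em No space $G_\sigma$ has a basis, or even the approximation property, and a
continuum of these spaces are pairwise non-isomorphic.}

\Proof
By Lemma~8, $\Lambda(T)=\lim\Lambda_n(T)$ exists for every operator $T$ on
$G_\sigma$. Let $Q$ be the compact set formed by $0$, the vectors
$z_{s,\sigma(|s|)}$ with $|s|=n_0+1$, and the sets $n^2F_n$. Then $|\Lambda(T)|$
is at most a constant times $\sup_{x\in Q}\norm{Tx}$, and $\Lambda(I)=1$.

If $T=y^*\otimes y$, where $y$ is a finite combination of the
$z_{s,\sigma(|s|)}$, then $\Lambda_n(T)=0$ for large $n$. By continuity and
linearity, $\Lambda$ vanishes on all finite rank operators. So these do not
approximate $I$ uniformly on $Q$, as the partial sum projections of a basis
would.

Next suppose that $U_\sigma:G_\sigma\to W$ is an isomorphism onto a fixed space
$W$ for uncountably many $\sigma$. We may assume that $\norm{U_\sigma}$ and
$\norm{U_\sigma^{-1}}$ are bounded by a constant $M$. By Lemma~8, there is
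$n>n_0$ such that $|\Lambda_m(T)-\Lambda_n(T)|<1/2$ for all $m>n$, all $\sigma$,
and all $T:G_\sigma\to G$ with $\norm T\leq M^2$.

Since $W$ is separable, we can find $\sigma\neq\sigma'$ which agree up to $n$,
and such that $U_\sigma z_{s,\sigma(n)}$ and $U_{\sigma'}z_{s,\sigma(n)}$ are as
close as we wish for all $s$ of length $n$. We may thus arrange that
$T=U_{\sigma'}^{-1}U_\sigma$ satisfies $|\Lambda_n(T)|>1/2$. Take $m>n$ with
$\sigma(m)\neq\sigma'(m)$. The functionals $z^*_{s,\sigma(m)}$, $|s|=m$, vanish
on $G_{\sigma'}$, so $\Lambda_m(T)=0$. This contradiction shows that each
isomorphism class accounts for only countably many $\sigma$.

\section{A minimal intersection of subspaces}

We no longer assume that $X$ has a basis. In Kalton's example \cite{K3}, all
subspaces contain a fixed line, and the quotient by this line has a basis. We
need to know that this picture is typical. Related dichotomies for the existence
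of basic sequences, and stabilization arguments of the same kind, are in
\cite{ADK}.

\paragraph{Proposition 3}
{\em Let $X$ be an $F$-space with no atomic subspace. There are a subspace $Z$
of $X$ and a finite dimensional $N\subset Z$, possibly zero, such that:

(a) for each subspace $Y$ of $Z$, the intersection of all subspaces of $Y$ is
$N$;

(b) $Z/N$ has a basis.}

\Proof
We may assume that $X$ is separable. Let $\cal N$ be the set of the
intersections of strictly decreasing sequences of subspaces of $X$. Its elements
may be finite dimensional. By hypothesis, every subspace of $X$ is the first
term of such a sequence, so $\cal N$ is not empty.

Consider a totally ordered subset of $\cal N$ with no least element. By the
Lindel\"of property, its intersection is that of a strictly decreasing sequence
of its elements. These are necessarily infinite dimensional, so the intersection
belongs to $\cal N$. By Zorn's lemma, $\cal N$ has a minimal element
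$N=\bigcap X_n$, where $(X_n)$ is strictly decreasing. It is finite dimensional,
since otherwise it would be the first term of a strictly decreasing sequence.

Pick $x_n\in X_n\setminus X_{n+1}$, and let $Z_n$ be the closed span of $N$ and
the $x_m$, $m\geq n$. Then $Z_n=Z_{n+1}\oplus\K x_n$ and $\bigcap Z_n=N$. Thus
each $Z_n$ has finite codimension in $Z_1$, and the dual of $Z_1/N$ separates
points.

Let $Y$ be a subspace of $Z_1$. The spaces $Y\cap Z_n$ are infinite dimensional
and decrease to the finite dimensional space $Y\cap N$. A subsequence is
strictly decreasing, so $Y\cap N\in\cal N$, and $N\subset Y$ by minimality. The
same applies to every subspace of $Y$. As $\bigcap(Y\cap Z_n)=N$, this proves
(a) for $Z_1$.

Finally, by (B), $Z_1/N$ has a subspace with a basis. Let $Z$ be its preimage in
$Z_1$.

\paragraph{Consequence}
By (a), an isomorphism between two subspaces $Y$ and $Y'$ of $Z$ maps $N$ onto
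$N$, and so induces an isomorphism between $Y/N$ and $Y'/N$. Non-isomorphic
subspaces of $Z/N$ therefore have non-isomorphic preimages in $Z$.

\section{Conclusion}

\underline{Proof of Theorem 3}
If $X$ is steep, apply Proposition~1. If not, Lemma~1 shows that $X$ is
isomorphic to $Z$ or to $Z\times\omega$, where $Z$ is locally bounded and has a
finite or infinite basis. By hypothesis, $Z$ is infinite dimensional and is not
isomorphic to a $B$-convex Banach space. So Proposition~2 applies to $Z$.

\medskip
\underline{Proof of Theorem 2}
Assume that $X$ contains neither an atomic space nor a continuum of pairwise
non-isomorphic subspaces. Take $Z$ and $N$ as in Proposition~3. By its
consequence and Theorem~3, $Z/N$ is isomorphic to $B$ or to $B\times\omega$,
where $B$ is a $B$-convex Banach space.

In the first case, $Z$ is locally convex by (C). So $N$ is complemented in $Z$,
and $Z$ contains a copy of the infinite dimensional space $B$.

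In the second case, every neighbourhood of $0$ in $Z/N$ contains a line. Let $q$
be the quotient map and $\norm{\cdot}$ an $F$-norm on $Z$. Let $\delta>0$ be so
small that $\{x\in N:\norm x\leq3\delta\}$ is bounded. Since $q$ is open, there
are $x\neq0$ in $Z/N$ and $v_m\in Z$ with $\norm{v_m}\leq\delta$ and
$q(v_m)=2^mx$. The vectors $v_{m+1}-2v_m$ stay in a bounded subset of $N$, so
$2^{-m}v_m$ converges to some $v$ with $q(v)=x$. For every scalar $\lambda$,
\[ \norm{\lambda v}=\lim_m\norm{\lambda2^{-m}v_m}\leq\delta. \]
As $\delta$ is arbitrarily small, $Z$ contains a copy of $\omega$ by (D).

\medskip
\underline{Proof of Theorem 1}
The spaces $\ell_2$ and $\omega$ are classically homogeneous, and so is any
atomic space. Conversely, let $X$ be homogeneous. The last alternative of
Theorem~2 is excluded, so $X$ itself is atomic, isomorphic to $\omega$, or
isomorphic to a Banach space. In the last case it is isomorphic to $\ell_2$, by
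\cite{G} and \cite{KT}.

\end{document}
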